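\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal T}

\title{Maximum edge overlap between independent\\ sparse Erd\H{o}s--R\'enyi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the largest number of edges that two independent copies of $G(n,c/n)$ share after relabelling, or equivalently their edit distance, across the phase transition. For fixed $c<1$ the edit distance is $n^{\nu(c)+o(1)}$, with an explicit exponent that equals $1/2$ up to $c_0\approx0.147$ and then increases to $1$. At $c=1$, and throughout the window $c=1-\lambda/\sqrt{\log n}$, it has order $n/\log^{3/2}n$, and we determine the sharp constant. For fixed $c>1$ the maximum overlap equals the size of a spanning forest up to $O(n/\log n)$, and this correction changes sign. As $c\downarrow1$ it is asymptotic to $-2h(c-1)n/\log n$, where $h\approx1.052$ is the entropy per vertex of the shape of a random tree. For large $c$ it is positive, of order $n\log c/\log n$. The upper bounds on the overlap come from an entropy inequality for nearly isolated common subgraphs. The lower bounds come from a concentration argument that transfers decompositions into small pieces from one graph to the other. As a by-product, the spanning-forest law extends to random graphs with any bounded degree sequence.
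\end{abstract}

\section{Introduction}

Networks with unnamed vertices have to be compared in pattern recognition, chemistry and the social sciences. Isomorphism is too rigid for this purpose, so one asks how much of one graph can be made to coincide with the other. The answer is meaningful only against a null value, namely the agreement that two unrelated graphs with the same statistics display by chance. This paper studies that null value for the basic model of a sparse network, the Erd\H{o}s--R\'enyi graph of constant average degree.

\begin{definition}[Overlap and edit distance]
For graphs $G_1,G_2$ on $[n]$, put
\[
M_n=\max_{\pi\in\mathfrak S_n}|\pi(E(G_1))\cap E(G_2)|,
\qquad
D_n=e(G_1)+e(G_2)-2M_n .
\]
We call $M_n$ the \emph{maximum overlap}. The \emph{edit distance} $D_n$ is the least number of edge insertions and deletions that turn $G_1$ into a copy of $G_2$.
\end{definition}

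Unless stated otherwise, $G_1$ and $G_2$ are independent copies of $G(n,c/n)$.

\paragraph{Related work}
Distances between two samples of one ensemble were surveyed by Hartle et al.~\cite{Hartle}. For $G(n,c/n)$, Bollob\'as and Riordan~\cite[Section~2]{BR} proved that $D_n\ge\delta(c)n$ with high probability when $c>1$, and observed that $D_n=o_\Pp(n)$ when $c\le1$. For denser graphs, the leading order of the overlap was found by Ding, Du and Gong~\cite{DDG} and by Du, Gong and Huang~\cite{DGH}. The latter paper assumes $p\ge\log n/n$, and names the break-up into components of many sizes as the obstacle below that density.

Our starting point is the work of D'Ascenzo and Michielan~\cite{DM}. They show that two independent random $d$-regular graphs, for fixed $d\ge3$, have overlap $n+\Theta_\Pp(n/\log n)$, with constants that differ by a factor greater than two. Their baseline $n$ comes from Hamilton cycles. They raise the case of non-constant degree sequences, and they note that their methods do not transfer to $G(n,c/n)$, which has no such spanning structure. The largest \emph{connected} common subgraph of two random trees is a different problem, studied in~\cite{Angel,Baumler}.

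We borrow two ideas. The first-moment bound on the excess of a common subgraph appears in~\cite{BR,DM}. The principle that graphs made of small pieces with similar statistics are close in edit distance is familiar from property testing~\cite{NS}, where the pieces have bounded size. Here they have logarithmic size, and near $c=1$ we find the exact size at which the principle stops working.

\subsection{The spanning-forest baseline}

For a graph $H$, let $v(H)$, $e(H)$ and $\kappa(H)$ be its numbers of vertices, edges and components. Write
\[
\rk(H)=v(H)-\kappa(H),\qquad \xi(H)=e(H)-\rk(H)
\]
for the size of a spanning forest and for the cycle rank. We define the \emph{surplus} by
\[
S_n=M_n-\tfrac12\bigl(\rk(G_1)+\rk(G_2)\bigr),
\qquad\text{so that}\qquad
D_n=\xi(G_1)+\xi(G_2)-2S_n .
\]
If $J$ is the graph of common edges in an optimal alignment, then $M_n=n-\kappa(J)+\xi(J)$. Two effects therefore compete. Common cycles increase the surplus, and every component that has to be broken up decreases it. A Hamiltonian graph can avoid the second effect altogether. In $G(n,c/n)$ it cannot be avoided so easily, because the pendant trees of the two graphs have unrelated shapes.

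\subsection{Main results}

The results are summarised in the following table, where $o_c(1)$ tends to zero as $c\downarrow1$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|}
\hline
Average degree & Edit distance $D_n$\\
\hline
$c<1$ fixed & $n^{\nu(c)+o_\Pp(1)}$\\
$c=1-\lambda/\sqrt{\log n}$, $\lambda\ge0$ & $(\Psi(\lambda)+o_\Pp(1))\,n/\log^{3/2}n$\\
$c>1$ fixed, close to $1$ & $\xi(G_1)+\xi(G_2)+(4h+o_c(1))(c-1)\,n/\log n$\\
$c$ fixed and large & $\xi(G_1)+\xi(G_2)-\Theta(\log c)\,n/\log n$\\
\hline
\end{tabular}
\end{center}

The constants are governed by the symmetries of trees. Let $\aut(H)$ be the number of automorphisms of $H$, and set
\[
Z_k(\theta)=\sum_{T:\,v(T)=k}\aut(T)^{-\theta},
\qquad
\Lambda(\theta)=\lim_{k\to\infty}\frac1k\log Z_k(\theta),
\]
where the sum runs over unlabelled trees. Define
\begin{equation}\label{eq:h}
h=1+\mu,\qquad \mu=\sum_{T\text{ rooted}}\Ee\log(\Pi_T!)\approx0.0523,
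\end{equation}
where $\Pi_T$ is Poisson with mean $e^{-v(T)}/\aut(T)$, and automorphisms of a rooted tree fix the root. As we shall see, the shape of a uniform labelled tree on $k$ vertices typically has probability $e^{-(h+o(1))k}$.

Below the critical point, the edit distance is a power of $n$. For $0<c<1$, let $\theta_c\in(0,1)$ be the unique solution of $\Lambda(\theta)=\theta(c-\log c)$.

\begin{theorem}[Subcritical exponent]\label{thm:sub}
For every fixed $c\in(0,1)$,
\[
\frac{\log D_n}{\log n}\xrightarrow{\Pp}\nu(c):=\max\{1/2,\theta_c\}.
\]
\end{theorem}

The exponent leaves $1/2$ at the solution $c_0\approx0.147$ of $c-\log c=2\Lambda(1/2)$, and tends to $1$ as $c\uparrow1$.

The critical constant involves a cutting problem. Let $B_r$ be a uniform unrooted binary tree with $r$ labelled leaves. Let $s(B_r,m)$ be the least number of edges whose deletion leaves at most $m$ of these leaves in each component, and put
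\[
\chi(x)=\limsup_{r\to\infty}\Ee\,s(B_r,r/x).
\]
One may think of $\chi(x)$ as the mean number of cuts needed to split a Brownian tree of mass $x$ into parts of mass at most one. It is non-decreasing, and $\lceil x\rceil-1\le\chi(x)\le3x$.

\begin{theorem}[Sharp constant at criticality]\label{thm:crit}
Fix $\lambda\ge0$ and let $c=1-\lambda/\sqrt{\log n}$. Then
\[
\frac{\log^{3/2}n}{n}\,D_n\xrightarrow{\Pp}
\Psi(\lambda):=\sqrt{\frac{2h^3}{\pi}}\int_1^\infty\chi(x)\,x^{-5/2}e^{-\lambda^2x/(2h)}\,\mathrm dx\in(0,\infty).
\]
\end{theorem}

Thus the edit distance feels the phase transition in a window of width $(\log n)^{-1/2}$, far wider than the classical window $n^{-1/3}$.

Above the critical point, spanning forests take over the role of Hamilton cycles. Let $\rho=\rho(c)$ be the positive solution of $\rho=1-e^{-c\rho}$.

\begin{theorem}[Spanning-forest law]\label{thm:super}
For every fixed $c>1$ and $\eps>0$, with high probability
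\[
-2\rho(c)-\eps\le\frac{\log n}{n}\,S_n\le2\log(2c)+\eps .
\]
\end{theorem}

The scale $n/\log n$ is attained with both signs.

\begin{theorem}[Change of sign]\label{thm:sign}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\eps>0$ there is $c_\eps>1$ such that, for each fixed $c\in(1,c_\eps)$, with high probability
\[
\Bigl|\frac{\log n}{n}\,S_n+2h(c-1)\Bigr|\le\eps(c-1).
\]
\item For every sufficiently large fixed $c$, with high probability $\displaystyle S_n\ge\frac{\log c}{9}\,\frac n{\log n}$.
\end{enumerate}
\end{theorem}

We do not prove that $S_n\log n/n$ converges for a fixed $c>1$. The corresponding question of~\cite{DM} for regular graphs is not settled here either.

\subsection{Further results}

The same tools identify the baseline for non-constant degree sequences, with no assumption of connectivity or Hamiltonicity.

\begin{theorem}[Bounded degree sequences]\label{thm:degrees}
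Fix $\Delta$. Let $G_1,G_2$ be independent uniform simple graphs with a common degree sequence whose entries lie in $[1,\Delta]$. There is $C=C(\Delta)$ such that, with high probability, $|M_n-\rk(G_1)|\le Cn/\log n$.
\end{theorem}

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} collects facts on sparse random graphs and on trees. Section~\ref{sec:sub} treats the subcritical regime. Section~\ref{sec:upper} bounds the overlap from above, and Section~\ref{sec:lower} bounds it from below; together they prove Theorems~\ref{thm:super}--\ref{thm:degrees}. Section~\ref{sec:crit} combines the two bounds at criticality. We close with open questions. Two technical computations are placed in the appendices.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, $c=c(n)$ is bounded away from $0$ and $\infty$, and $G$ denotes a copy of $G(n,p)$ with $p=c/n$. We abbreviate ``with high probability'' to w.h.p., and set
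\[
\omega=\lceil\log\log n\rceil,\qquad k_*=\lfloor\tfrac12\log n\rfloor .
\]
A \emph{common subgraph} is a graph with a copy in each of $G_1$ and $G_2$. The graph $J$ of common edges of an optimal alignment is regarded as a spanning subgraph of both. The \emph{boundary} $\partial H$ of a subgraph $H\subseteq G$ is the set of edges of $G$ that meet $V(H)$ and do not belong to $H$.

\subsection{Sparse random graphs}

We use the following standard facts; see~\cite[Chapter~5]{JLR}.

\begin{enumerate}[label=(F\arabic*)]
\item W.h.p.\ the maximum degree is $O(\log n/\log\log n)$. The expected number of edges meeting a vertex of degree greater than $\omega$ is $o(n/\log^{10}n)$.
\item A function that changes by at most one when an edge is added has variance $O(n)$, by the Efron--Stein inequality. In particular,
\[
S_n=M_n-\rk(G_1)+O_\Pp(\sqrt n),\qquad D_n=2(e(G_1)-M_n)+O_\Pp(\sqrt n).
\]
\item If $c\le1$, a given vertex lies in a component of size at least $m$ with probability $O(m^{-1/2})$, and the expected number of edges in components with a cycle is $O(n^{9/10})$. If $c<1$ is fixed, this number of edges is $O_\Pp(1)$, and w.h.p.\ all components have size $O(\log n)$.
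\item If $c>1$ is fixed, the giant component has $(\rho+o_\Pp(1))n$ vertices, and the other components with a cycle have $O_\Pp(1)$ edges in total. Moreover $\xi(G)=(\xi_c+o_\Pp(1))n$, where $\xi_c=c\rho(1-\rho/2)-\rho$. As $c\downarrow1$ we have $\rho\sim2(c-1)$ and $\xi_c=O((c-1)^3)$. W.h.p.\ $G$ contains a path of length $\Omega(n)$~\cite{AKS}.
\end{enumerate}

For a tree $T$ with $k=O(\log n)$ vertices, let $N_T$ count the components of $G$ isomorphic to $T$. Direct counting gives, uniformly in $T$,
\begin{equation}\label{eq:NT}
m_T:=\Ee N_T=(1+o(1))\frac nc\,\frac{(ce^{-c})^k}{\aut(T)},
\qquad
\Ee[N_T(N_T-1)]=\bigl(1+O(k^2/n)\bigr)m_T^2 .
\end{equation}

\subsection{Shattering a forest}

The \emph{shattering number} $\sh_m(H)$ is the least number of edges whose deletion leaves only components with at most $m$ vertices. We bound it by the usual bottom-up cutting procedure, as in~\cite{KM}. Every vertex counts as one of its own descendants.

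\begin{lemma}[Crude shattering]\label{lem:crude}
If $F$ is a forest with maximum degree at most $\Delta$ and $m\ge1$, then $\sh_m(F)\le\Delta v(F)/\lfloor m\rfloor$.
\end{lemma}

\begin{proof}
Root a component with more than $m$ vertices, and take a lowest vertex with more than $m$ descendants. One of its children has between $\lfloor m\rfloor/\Delta$ and $m$ descendants. Cut off that subtree and repeat.
\end{proof}

\subsection{The entropy of a random tree}

The next proposition is proved in Appendix~\ref{app:trees}. The constant $\mu$ is the one in the limit theorem of Olsson and Wagner~\cite{OW} for the automorphism group of a random labelled tree. We need exponential tail bounds as well.

\begin{proposition}[Symmetries of trees]\label{prop:trees}
There is $\theta_1>1$ such that $\Lambda$ exists and is differentiable on $(0,\theta_1)$. It is non-increasing, with $\Lambda(1)=1$ and $\Lambda'(1)=-\mu$. For every $\theta\in(0,1]$ and $\delta>0$ there is $a>0$ such that, for large $k$, the trees with
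\[
|\log\aut(T)+\Lambda'(\theta)k|>\delta k
\]
contribute at most $e^{(\Lambda(\theta)-a)k}$ to $Z_k(\theta)$.
\end{proposition}

A tree $T$ is \emph{$\delta$-typical} if $|\log\aut(T)-\mu v(T)|\le\delta v(T)$. By Cayley's formula, $Z_k(1)=k^{k-2}/k!\le e^k$. A uniform labelled tree has shape $T$ with probability $1/(Z_k(1)\aut(T))$, which explains the meaning of $h$.

\section{The subcritical regime}\label{sec:sub}

For $c<1$ the components are so small that, up to logarithmic factors, it only matters how many of them lack an isomorphic partner.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Put $\alpha=c-\log c>1$. The function $\Lambda(\theta)-\theta\alpha$ is strictly decreasing, positive near $0$ and negative at $1$, so $\theta_c$ is well defined. Let $N_T$ and $N_T'$ be the component counts of $G_1$ and $G_2$. By (F3) we may restrict to trees with $O(\log n)$ vertices.

For the upper bound, pair off isomorphic tree components and delete every other edge. This gives
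\[
D_n\le\sum_Tv(T)|N_T-N_T'|+O_\Pp(1).
\]
Since $m_T\le n$, equation~\eqref{eq:NT} gives $\operatorname{Var}N_T=O(v(T)^2m_T)$. Hence, for any $\theta\in[1/2,1]$,
\[
\Ee|N_T-N_T'|\le\min\bigl\{2m_T,\sqrt{2\operatorname{Var}N_T}\bigr\}=O(v(T)m_T^\theta).
\]
If also $\theta>\theta_c$, the expectation of the sum is
\[
O\Bigl(n^\theta\sum_kk^2e^{-\theta\alpha k}Z_k(\theta)\Bigr)=O(n^\theta).
\]
So $D_n=O_\Pp(n^\theta)$ for every $\theta\in(\nu(c),1]$.

For the lower bound, $D_n\ge|e(G_1)-e(G_2)|$, which is $n^{1/2+o_\Pp(1)}$ by the central limit theorem. Suppose therefore that $\theta:=\theta_c>1/2$, and fix $0<\delta<\theta-1/2$. Put $b=-\Lambda'(\theta)\ge0$ and $k=\lceil(1+\delta)\log n/(\alpha+b)\rceil$. By Proposition~\ref{prop:trees}, there is a set $\mathcal A$ of $k$-vertex trees, all with $\log\aut(T)=(b+o(1))k$, that carries half of $Z_k(\theta)$. Therefore
\[
|\mathcal A|=e^{(\Lambda(\theta)+\theta b+o(1))k}=n^{\theta(1+\delta)+o(1)},
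\qquad
m_T=n^{-\delta+o(1)}\quad(T\in\mathcal A).
\]
By~\eqref{eq:NT}, for $T\in\mathcal A$ we have $\Pp(N_T\ge1,\,N_T'=0)=(1-o(1))m_T$. One edit changes the vector of component counts by at most $3$ in $\ell^1$-norm. Thus
\[
3\,\Ee D_n\ge\sum_{T\in\mathcal A}\Ee|N_T-N_T'|\ge n^{\theta-\delta+\theta\delta+o(1)} .
\]
As $D_n$ has variance $O(n)$ and $\theta-\delta>1/2$, w.h.p.\ $D_n\ge n^{\theta-\delta}$.
\end{proof}

\section{The upper bound}\label{sec:upper}

We first show that common cycles are scarce. We then show that, near $c=1$, common subgraphs must have many components.

\subsection{Cycles in a common subgraph}

\begin{lemma}[Few common cycles]\label{lem:cycles}
Fix $c\ge1$ and $\eps>0$. Let $G_1,G_2$ be independent random graphs on $[n]$, in each of which any $m$ prescribed pairs are all edges with probability at most $(c/n)^m$. Then w.h.p.\ every common subgraph $H$ satisfies
\[
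e(H)-v(H)\le(2\log(2c)+\eps)\frac n{\log n},
\qquad
\xi(H)=O\Bigl(\frac n{\log n}\Bigr).
\]
\end{lemma}

\begin{proof}
Consider subgraphs of $G_1$ with $v$ vertices and $v+s$ edges, together with an embedding into $G_2$. Their expected number is at most
\[
\binom nv^2v!\,\frac{(v^2/2)^{v+s}}{(v+s)!}\Bigl(\frac cn\Bigr)^{2(v+s)}
\le4^nc^{2n}\Bigl(\frac{c^2}n\Bigr)^s .
\]
For $s=\lceil(2\log(2c)+\eps)n/\log n\rceil$ this is $e^{-\eps n+o(n)}$. Summing over $v$ proves the first bound.

Let $H'$ be the union of the components of $H$ that contain a cycle, so that $\xi(H)=e(H')-v(H')+\kappa(H')$. With $\ell=\log n/(2\log(2c))$, the expected number of cycles of length at most $\ell$ in $G_1$ is at most $(2c)^\ell=\sqrt n$. Hence w.h.p.\ $\kappa(H')\le n^{2/3}+n/\ell$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:super}]
Let $J'$ be the union of the components of $J$ that contain a cycle, and let $t$ count the others. Then $M_n=n-t+e(J')-v(J')$. Each tree component of $G_1$ contains a tree component of $J$, so $t\ge\kappa(G_1)-O_\Pp(1)$ by (F4). Apply Lemma~\ref{lem:cycles} to $J'$, and use (F2).
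\end{proof}

\subsection{Nearly isolated subgraphs}

When $c$ is close to $1$, an optimal alignment discards few edges, so the relevant subgraphs have small boundary. This is a strong restriction.

\begin{lemma}[Copies with small boundary]\label{lem:copies}
There is a function $\gamma(\beta)$, tending to $0$ with $\beta$, with the following property. Let $|c-1|\le\beta<1/2$, and let $H$ have $v\le\beta n$ vertices and at most $2v$ edges. The expected number of copies of $H$ in $G$ with boundary of size at most $\beta v$ is at most
\[
\frac{n^{v-e(H)}}{\aut(H)}\,e^{-(1-\gamma(\beta))v}.
\]
\end{lemma}

\begin{proof}
There are at most $n^v/\aut(H)$ potential copies, each present with probability at most $n^{-e(H)}e^{2\beta v}$. Independently, the number $X$ of edges leaving the vertex set of the copy is binomial, with mean at least $(1-\beta)^2v$. Markov's inequality for $\beta^X$ gives
\[
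\Pp(X\le\beta v)\le\beta^{-\beta v}e^{-(1-\beta)^3v}.\qedhere
\]
\end{proof}

\begin{lemma}[Nearly isolated subtrees are typical]\label{lem:typical}
For every $\delta>0$ there is $\beta_0>0$ such that the following holds w.h.p.\ when $|c-1|\le\beta_0$. At most $n/\log^9n$ vertices lie in subtrees $T\subseteq G$ that are not $\delta$-typical and satisfy
\[
\omega^2\le v(T)\le\log^3n,\qquad|\partial T|\le\beta_0v(T).
\]
\end{lemma}

\begin{proof}
Take $a$ from Proposition~\ref{prop:trees} with $\theta=1$, and choose $\beta_0$ with $\gamma(\beta_0)\le a/2$. By Lemma~\ref{lem:copies}, the expected number of such vertices is at most $n\sum_{k\ge\omega^2}ke^{-ak/2}=o(n/\log^9n)$.
\end{proof}

\subsection{An entropy inequality}

The next result says that a nearly isolated common subgraph needs one component for every $\log n/h$ vertices, and one more for each independent cycle.

\begin{proposition}[Entropy inequality]\label{prop:entropy}
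For every $\delta\in(0,1)$ there is $\beta>0$ such that the following holds w.h.p.\ when $|c-1|\le\beta$. Let $H$ be a graph with $v$ vertices that has a copy with boundary of size at most $\beta v$ in each of $G_1$ and $G_2$. If
\begin{equation}\label{eq:adm}
\frac n{\log^2n}\le v\le\beta n
\qquad\text{and}\qquad
\kappa(H)+\xi(H)\le\frac v{\sqrt{\log n}},
\end{equation}
then $v-e(H)\ge(h-\delta)v/\log n$.
\end{proposition}

The proof has three steps.
\begin{enumerate}
\item \emph{Find symmetries.} Every candidate in $G_1$ has almost $e^{\mu v}$ automorphisms.
\item \emph{Count candidates.} A subgraph with small boundary has a short description.
\item \emph{Embed in the second graph.} Isolation costs a factor $e^{-v}$ and the symmetries cost $e^{-\mu v}$. Only the factor $n^{v-e(H)}$ can compensate.
\end{enumerate}

\begin{proof}
Take $\beta_0$ from Lemma~\ref{lem:typical}, applied with $\delta/8$, and let $\beta\le\beta_0$ be small. Condition on a graph $G_1$ that satisfies that lemma and has maximum degree $o(\log n)$. Call $H\subseteq G_1$ a \emph{candidate} if it satisfies~\eqref{eq:adm} and $|\partial H|\le\beta v$. A candidate has at most $2v$ edges.

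\emph{Step 1.} By Lemma~\ref{lem:crude}, at most $v/\log^2n$ cuts split a spanning forest of a candidate $H$ into trees with at most $\log^3n$ vertices, which we call pieces. Both the number of pieces and the number $s$ of edges of $H$ outside the pieces are at most $2v/\sqrt{\log n}$.

Automorphisms of the pieces that fix the endpoints of these $s$ edges combine into automorphisms of $H$. Fixing one vertex divides the order of the group of its piece by at most $\log^3n$. Hence
\[
\log\aut(H)\ge\sum_P\log\aut(P)-6s\log\log n=\sum_P\log\aut(P)-o(v).
\]
The pieces with fewer than $\omega^2$ vertices cover $o(v)$ vertices. Since $\sum_P|\partial P|\le2(|\partial H|+s)\le3\beta v$, the pieces with $|\partial P|>\beta_0v(P)$ cover at most $3\beta v/\beta_0$ vertices. The remaining pieces are $\delta/8$-typical, apart from some that cover at most $n/\log^9n=o(v)$ vertices. For small $\beta$ we conclude that
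\begin{equation}\label{eq:aut}
\log\aut(H)\ge(\mu-\delta/4)v .
\end{equation}

\emph{Step 2.} To specify a candidate with $v$ vertices, choose a root in each of its components. By~\eqref{eq:adm} there are $e^{o(v)}$ possible sets of roots. Then explore from the roots: repeatedly take the first unexamined edge of $G_1$ that meets a reached vertex, and record whether it belongs to $H$. If it does, both its endpoints are reached. The examined edges are exactly $E(H)\cup\partial H$. The record is therefore a binary word of length at most $3v$, with at most $\beta v$ negative answers. For small $\beta$, the number of candidates with $v$ vertices is at most
\[
e^{o(v)}(3e/\beta)^{\beta v}\le e^{\delta v/4}.
\]

\emph{Step 3.} Suppose a candidate has $(v-e(H))\log n<(h-\delta)v$, and take $\beta$ with $\gamma(\beta)\le\delta/4$. By Lemma~\ref{lem:copies} and~\eqref{eq:aut}, the probability that $G_2$ contains a copy with boundary of size at most $\beta v$ is at most
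\[
\exp\bigl\{(h-\delta)v-(1-\delta/4)v-(\mu-\delta/4)v\bigr\}=e^{-\delta v/2}.
\]
A union bound over the candidates and over $v\ge n/\log^2n$ completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sign}\,\textup{(i)}]
Fix $\delta$, take $\beta$ from Proposition~\ref{prop:entropy}, and let $c>1$ be close to $1$. We may assume that $M_n\ge\rk(G_1)-n/\log n$, since otherwise the bound already holds.

Let $H$ be the restriction of $J$ to the giant component of $G_1$, so $v=v(H)=(\rho+o(1))n\le\beta n$. It is a union of components of $J$. Its boundary in $G_i$ therefore has size at most $e(G_i)-M_n\le(\xi_c+o(1))n$, which is at most $\beta v$ by (F4). By Lemma~\ref{lem:cycles}, $\xi(H)\le\xi(J)=O(n/\log n)$. Every other component of $G_1$ contains a component of $J$, so
\[
\kappa(H)\le\kappa(J)-\kappa(G_1)+1=\rk(G_1)-M_n+\xi(J)+1=O(n/\log n).
\]
Proposition~\ref{prop:entropy} now gives $e(H)\le v-(h-\delta)v/\log n$. Outside its giant component, $G_1$ has $\rk(G_1)-v+O_\Pp(1)$ edges. Hence w.h.p.
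\[
S_n\le-(h-\delta+o(1))\rho\,\frac n{\log n}.
\]
It remains to recall that $\rho\sim2(c-1)$.
\end{proof}

\section{A lower bound from small components}\label{sec:lower}

The lower bounds also have three steps.
\begin{enumerate}
\item \emph{Reduce to one graph.} A subgraph of $G_1$ whose components come from a short list appears almost entirely in $G_2$.
\item \emph{Attach the graph to a skeleton.} Any linear-sized subgraph found in a first round of exposure can absorb almost all of the giant component in very small cells.
\item \emph{Choose the skeleton and cut it.} A long path gives pieces of any prescribed size. Short bicyclic graphs give a positive surplus.
\end{enumerate}

\subsection{Transferring a decomposition}

The following argument resembles the proof in~\cite{BR} that random graphs concentrate in the partition metric. What matters here is that the list of shapes may have polynomial length, and that the decomposition may depend on $G_1$ in any way.

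\begin{lemma}[Transfer]\label{lem:transfer}
Fix $\eta\in(0,1)$. Let $\T$ be a deterministic family of at most $n^{1-\eta}$ connected graphs, each with at most $\log^2n$ edges. W.h.p., every subgraph $F\subseteq G_1$ whose components belong to $\T$ satisfies $M_n\ge e(F)-n^{1-\eta/3}$.
\end{lemma}

\begin{proof}
For $x\in\{0,\dots,n\}^{\T}$, let $Y_x(G)$ be the largest size of a collection of vertex-disjoint subgraphs of $G$ that consists of at most $x_T$ copies of each $T\in\T$. Changing the edges at one vertex changes $Y_x$ by at most one. The bounded differences inequality~\cite{McD}, applied to vertex exposure, gives
\[
\Pp(|Y_x-\Ee Y_x|>t)\le2e^{-2t^2/n}.
\]
Take $t=n^{1-\eta/2}\log n$. There are at most $\exp\{n^{1-\eta}\log(n+1)\}$ vectors $x$. So w.h.p.\ $|Y_x(G_1)-Y_x(G_2)|\le2t$ for all of them simultaneously.

Now let $x$ list the components of $F$. All but $2t$ of them have vertex-disjoint copies in $G_2$. Any permutation that maps these components to their copies has overlap at least $e(F)-2t\log^2n$.
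\end{proof}

We use two families. Let $\T_0$ consist of the connected graphs with at most $k_*$ vertices and cycle rank at most two. There are at most $4^k$ trees with $k$ vertices, so $|\T_0|\le n^{3/4}$ for large $n$. For $\delta\in(0,1/2)$, let $\T_\delta$ consist of the $\delta$-typical trees with at most
\[
L_\delta=(1-\delta)\frac{\log n}h
\]
vertices. Since $h\ge1$,
\[
|\T_\delta|\le\sum_{k\le L_\delta}e^{(\mu+\delta)k}Z_k(1)\le L_\delta\,e^{(h+\delta)L_\delta}\le n^{1-\delta^2}\log n .
\]
Thus w.h.p.\ every $F\subseteq G_1$ with components in $\T_0\cup\T_\delta$ satisfies
\begin{equation}\label{eq:transfer}
M_n\ge e(F)-o(n/\log^2n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
For bounded degrees the configuration model is simple with probability bounded away from zero, and is uniform when simple~\cite{Wormald}. It therefore suffices to work in that model.

A switching of two pairs changes $Y_x$ by at most two. Exposing the pairs one at a time, Azuma's inequality gives the tail bound used in Lemma~\ref{lem:transfer}, up to a constant factor in the exponent. So that lemma still holds. By Lemma~\ref{lem:crude}, at most $\Delta n/k_*$ cuts reduce a spanning forest of $G_1$ to members of $\T_0$. This proves the lower bound.

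If there are $2E\ge n$ half-edges, then $m$ prescribed vertex pairs are all joined with probability at most
\[
\Delta^{2m}\prod_{j<m}\frac1{2E-2j-1}\le\Delta^{2m}\frac{(E-m)!}{E!}\le\Bigl(\frac{2e\Delta^2}n\Bigr)^m .
\]
Lemma~\ref{lem:cycles} then gives $M_n=\rk(J)+\xi(J)\le\rk(G_1)+O(n/\log n)$.
\end{proof}

\subsection{Attaching the graph to a skeleton}

In $G(n,c/n)$ the degrees are unbounded, and Lemma~\ref{lem:crude} is too wasteful. Fix $0<c'<c$ and write $G=G'\cup G''$, where $G'\sim G(n,c'/n)$ and $G''\sim G(n,p'')$ are independent and $p''\ge(c-c')/n$.

\begin{lemma}[Small cells]\label{lem:skeleton}
Fix $\alpha>0$. Let $Q\subseteq G'$ be determined by $G'$, with $v(Q)\ge\alpha n$ w.h.p. Then w.h.p.\ $G$ contains a forest $F$ on $[n]$ such that
\[
e(F)\ge\rk(G)-v(Q)-\frac n{\log^3n},
\]
and each component of $F$ has at most $\omega^5$ vertices and at most one vertex of $Q$.
\end{lemma}

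\begin{proof}
Reveal $G'$ and the edges of $G''$ that avoid $V(Q)$. This determines $G-V(Q)$. Obtain $G^\circ$ from that graph by deleting all edges at its vertices of degree greater than $\omega$.

We partition $G^\circ$ into connected pieces. A component with fewer than $\omega^2$ vertices is a \emph{small} piece. In any other component, take a rooted spanning tree. While at least $\omega^3+\omega^2$ vertices remain, remove the descendants of a lowest vertex with at least $\omega^2$ descendants; there are at most $\omega^3$ of them. The removed sets and the remainder are the \emph{large} pieces. Each has between $\omega^2$ and $2\omega^3$ vertices.

Now reveal the rest of $G''$. A large piece has no edge to $Q$ with probability at most $e^{-\alpha(c-c')\omega^2}$. So w.h.p.\ this happens for at most $n/\log^9n$ large pieces.

Let $F$ consist of a spanning tree of each piece, together with one edge from each piece to $Q$ whenever there is one. Then delete the edges of $F$ at vertices of $Q$ whose degree in $G$ exceeds $\omega$. Each component has at most $1+2\omega^4\le\omega^5$ vertices, and at most one vertex of $Q$.

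A component of $F$ that misses $Q$ is a piece of one of three kinds: a large piece with no edge to $Q$, a piece that meets a deleted edge, or a small piece that is a whole component of $G$. Every deleted edge meets a vertex of degree greater than $\omega$ in $G$. By (F1), w.h.p.\ at most $\kappa(G)+n/\log^3n$ components miss $Q$. Exactly $v(Q)$ components meet $Q$, and the bound on $e(F)$ follows.
\end{proof}

We call the component of $F$ that contains a vertex of $Q$ its \emph{cell}. The graph $F\cup Q$ satisfies
\begin{equation}\label{eq:FQ}
e(F\cup Q)\ge\rk(G)+e(Q)-v(Q)-\frac n{\log^3n}.
\end{equation}
Suppose the cells along a path in $Q$ have $W$ vertices in total, and let $k\ge k_*$. Scanning the path from one end, we can split the union of the path and its cells into \emph{segments} with at most $k$ vertices, each of which except the last has more than $k-\omega^5$ vertices. The number of cuts is at most
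\begin{equation}\label{eq:cut}
\frac W{k-\omega^5}=(1+o(1))\frac Wk .
\end{equation}

\subsection{Choosing the skeleton}

In the next three proofs we apply Lemma~\ref{lem:skeleton} to $G=G_1$. Components of $F$ that miss $Q$ always belong to $\T_0$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:super}]
Take $1<c'<c$, and let $Q$ be a longest path in $G'$. By (F4) it has linear length. It lies in the giant component of $G_1$, so $W\le(\rho+o(1))n$. Cut it into segments with at most $k_*$ vertices. Equations~\eqref{eq:transfer}--\eqref{eq:cut} give
\[
M_n\ge\rk(G_1)-(2\rho+o(1))\frac n{\log n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sign}\,\textup{(i)}]
Fix $\delta\in(0,1/2)$ with $L_\delta\ge k_*$, take $\beta_0$ from Lemma~\ref{lem:typical}, and let $1<c\le1+\beta_0$. Use the same path, but cut it into segments with at most $L_\delta$ vertices. This takes at most $(\rho+o(1))n/L_\delta$ cuts.

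The resulting forest omits at most $(\xi_c+o(1))n$ edges of $G_1$, and each omitted edge lies in at most two boundaries. So the segments $P$ with $|\partial P|>\beta_0v(P)$ cover at most $(2\xi_c/\beta_0+o(1))n$ vertices. By Lemma~\ref{lem:typical}, the other segments belong to $\T_0\cup\T_\delta$, apart from some that cover $o(n)$ vertices.

Cut all the exceptional segments again, into segments with at most $k_*$ vertices. By~\eqref{eq:transfer}--\eqref{eq:cut}, w.h.p.
\[
\frac{\log n}n\,S_n\ge-\frac{h\rho}{1-\delta}-\frac{4\xi_c}{\beta_0}-o(1).
\]
Since $\rho\sim2(c-1)$ and $\xi_c=O((c-1)^3)$, the claim follows by taking first $\delta$ and then $c-1$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}\,\textup{(ii)}]
Let $c\ge100$ and $c'=c/2$. By Chernoff's inequality and a union bound, w.h.p.\ every set of at least $n/2$ vertices spans at least $cn/32$ edges of $G'$. Each such set then contains a subgraph of minimum degree at least $c/32$.

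Run a breadth-first search in that subgraph, and put $r=\lfloor\log n/\log(c/32-2)\rfloor+1$. If at most one non-tree edge met the vertices of depth less than $r$, each of them would have at least $c/32-2$ children. There would then be more than $n$ vertices. So there are two such edges. With the paths from their endpoints to the root, they form a connected graph of cycle rank two on at most $4r+1$ vertices.

The $2$-core of this graph is a theta graph, a pair of cycles joined by a path, or a pair of cycles sharing a vertex. In each case it has a Hamilton path and exactly two further edges. Remove such cores greedily until half of the vertices are covered, and let $Q$ be their disjoint union. Then
\[
e(Q)-v(Q)=\kappa(Q)\ge\frac n{2(4r+1)} .
\]

Components of $F\cup Q$ with at most $k_*$ vertices belong to $\T_0$. There are at most $n/k_*$ others. In each of these, delete the two edges of the core that lie off its Hamilton path, and cut the path into segments with at most $k_*$ vertices. In total we lose at most $(3+o(1))n/k_*$ edges. By~\eqref{eq:transfer} and~\eqref{eq:FQ}, w.h.p.
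\[
\frac{\log n}n\,S_n\ge\frac18\log\Bigl(\frac c{32}-2\Bigr)-6-o(1),
\]
which exceeds $\frac19\log c$ when $c$ is large.
\end{proof}

\section{The critical window}\label{sec:crit}

Throughout this section $c=1-\lambda/\sqrt{\log n}$ and $N=n/\log^{3/2}n$. We show that it is asymptotically optimal to shatter both graphs into pieces with at most $\log n/h$ vertices. The cost of doing so is computed in Appendix~\ref{app:shatter}.

\begin{proposition}[Shattering a critical graph]\label{prop:shatter}
For every fixed $y>0$,
\[
\frac{\sh_{y\log n}(G)}N\xrightarrow{\Pp}
\phi(y):=\frac{y^{-3/2}}{\sqrt{2\pi}}\int_1^\infty\chi(x)\,x^{-5/2}e^{-\lambda^2xy/2}\,\mathrm dx .
\]
\end{proposition}

The function $\phi$ is continuous by dominated convergence, and $\Psi(\lambda)=2\phi(1/h)$.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Fix a small $\delta>0$. By (F2) it suffices to estimate $e(G_1)-M_n$.

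For the upper bound, delete all edges in the components of $G_1$ that contain a cycle. Then shatter the rest optimally into trees with at most $L_\delta$ vertices. By (F3) and Proposition~\ref{prop:shatter}, w.h.p.\ we have deleted
\[
b\le\bigl(\phi((1-\delta)/h)+o(1)\bigr)N
\]
edges. Take $\beta_0$ from Lemma~\ref{lem:typical}. The trees outside $\T_0\cup\T_\delta$ cover at most $2b/\beta_0+n/\log^9n=O(N)$ vertices. By Lemma~\ref{lem:crude} and (F1), another $O(N/\log\log n)$ cuts reduce them to members of $\T_0$. Now~\eqref{eq:transfer} gives
\[
e(G_1)-M_n\le\bigl(\phi((1-\delta)/h)+o(1)\bigr)N .
\]
In particular, w.h.p.\ $D_n=O(N)$.

For the lower bound, put $m=(1+\delta)\log n/h$. Let $H$ be the union of the components of $J$ with more than $m$ vertices, and let $v=v(H)$. Take $\beta$ from Proposition~\ref{prop:entropy}, applied with $\delta/2$. We claim that w.h.p.
\[
v\le\max\{D_n/\beta,\;n/\log^2n\}.
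\]
Suppose not. The boundary of $H$ in either graph has size at most $D_n\le\beta v$. By (F3), w.h.p.\ $v=o(n)$ and $\xi(H)\le n^{19/20}$. Also $\kappa(H)\le v/m$. So Proposition~\ref{prop:entropy} applies and yields
\[
(h-\delta/2)\,v\le(v-e(H))\log n\le\kappa(H)\log n\le\frac{hv}{1+\delta}.
\]
This is false for $0<\delta<1$, since $h\ge1$. The claim follows, and $v=O(N)$.

By Lemma~\ref{lem:crude}, (F1) and (F3), deleting $o(N)$ edges of $H$ leaves only components with at most $m$ vertices. We have thereby shattered $G_1$, so
\[
e(G_1)-M_n\ge\sh_m(G_1)-o(N)=\bigl(\phi((1+\delta)/h)-o(1)\bigr)N .
\]
Letting $\delta\downarrow0$ completes the proof.
\end{proof}

\section{Discussion and open questions}

Near the critical point, one length explains the results. Typical nearly isolated trees with fewer than $\log n/h$ vertices occur in both graphs, whereas larger ones do not. At $c=1$ this forces us to cut the large tree components. Slightly above $c=1$ it forces us to cut the giant component into about $h\rho n/\log n$ pieces. For large $c$, short cycles are so plentiful that they outweigh the cuts.

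\paragraph{Toward a sharp constant for every $c$.}
We expect $S_n\log n/n$ to converge for each fixed $c>1$. By Theorem~\ref{thm:sign}, the limit would be negative near $1$ and positive for large $c$. Is there a single value of $c$ at which the sign changes? Lemma~\ref{lem:transfer} alone is unlikely to give the answer, since it uses only subgraphs assembled from a short list of shapes. We have not optimised the constant $1/9$.

\paragraph{The upper half of the window.}
For $c=1+\lambda/\sqrt{\log n}$ with $\lambda>0$, the cycle rank of the giant component also has order $n/\log^{3/2}n$. Shattering the graph is then an optimisation problem on a random kernel, not on a family of independent trees. We do not know whether its value converges.

\paragraph{Algorithmic questions.}
The decompositions of $G_1$ that we use are simple, but Lemma~\ref{lem:transfer} does not say how to find their copies in $G_2$. It would be interesting to attain the bounds of Theorems~\ref{thm:crit} and~\ref{thm:sign} in polynomial time.

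\begin{thebibliography}{99}
\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi, \emph{The longest path in a random graph}, Combinatorica \textbf{1} (1981), 1--12.
\bibitem{Aldous} D.~Aldous, \emph{The continuum random tree III}, Ann. Probab. \textbf{21} (1993), 248--289.
\bibitem{Angel} O.~Angel, C.~Atamanchuk, A.~Brandenberger, S.~Donderwinkel and R.~Khanfir, \emph{The largest common subtree of two random trees}, arXiv:2601.00119.
\bibitem{Baumler} J.~B\"aumler, C.~Kerriou, B.~Lodewijks, J.~Martin, E.~Powierski, M.~Z.~R\'acz and A.~Sridhar, \emph{On the largest common subtree of uniform attachment trees}, arXiv:2609.30098.
\bibitem{BK} J.~van den Berg and H.~Kesten, \emph{Inequalities with applications to percolation and reliability}, J. Appl. Probab. \textbf{22} (1985), 556--569.
\bibitem{BR} B.~Bollob\'as and O.~Riordan, \emph{Sparse graphs: metrics and random models}, Random Structures Algorithms \textbf{39} (2011), 1--38.
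\bibitem{dBE} N.~G.~de Bruijn and P.~Erd\H{o}s, \emph{Some linear and some quadratic recursion formulas II}, Indag. Math. \textbf{14} (1952), 152--163.
\bibitem{DM} A.~D'Ascenzo and R.~Michielan, \emph{Maximum edge overlap between independent random regular graphs}, arXiv:2610.41735.
\bibitem{DGL} L.~Devroye, L.~Gy\"orfi and G.~Lugosi, \emph{A probabilistic theory of pattern recognition}, Springer, 1996.
\bibitem{DDG} J.~Ding, H.~Du and S.~Gong, \emph{A polynomial-time approximation scheme for the maximal overlap of two independent Erd\H{o}s--R\'enyi graphs}, Random Structures Algorithms \textbf{65} (2024).
\bibitem{DGH} H.~Du, S.~Gong and R.~Huang, \emph{The algorithmic phase transition of random graph alignment problem}, Probab. Theory Related Fields (2025), arXiv:2307.06590.
\bibitem{Hartle} H.~Hartle et al., \emph{Network comparison and the within-ensemble graph distance}, Proc. R. Soc. A \textbf{476} (2020), 20190744.
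\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random graphs}, Wiley, 2000.
\bibitem{KM} S.~Kundu and J.~Misra, \emph{A linear tree partitioning algorithm}, SIAM J. Comput. \textbf{6} (1977), 151--154.
\bibitem{McD} C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, Cambridge Univ. Press, 148--188.
\bibitem{NS} I.~Newman and C.~Sohler, \emph{Every property of hyperfinite graphs is testable}, SIAM J. Comput. \textbf{42} (2013), 1095--1112.
\bibitem{OW} C.~Olsson and S.~Wagner, \emph{The distribution of the number of automorphisms of random trees}, La Matematica \textbf{2} (2023).
\bibitem{Wormald} N.~C.~Wormald, \emph{Models of random regular graphs}, Surveys in Combinatorics 1999, Cambridge Univ. Press, 239--298.
\end{thebibliography}

\appendix

\section{Counting trees by their symmetries}\label{app:trees}

\begin{proof}[Proof of Proposition~\ref{prop:trees}]
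For a rooted tree $T$, put $x_T=z^{v(T)}\aut(T)^{-\theta}$, and let
\[
R_\theta(z)=\sum_{T\text{ rooted}}x_T=\sum_ka_kz^k .
\]
Choosing a root changes both the number of trees and their automorphism counts by a factor at most $k$. So $a_k$ and $Z_k(\theta)$ agree up to a polynomial factor.

Join two rooted trees with $j$ and $k$ vertices by an edge between their roots, and keep the first root. This map is at most $(j+k)$-to-one, and it multiplies the product of the automorphism counts by at most $j+k$. Hence
\[
a_{j+k}\ge\frac{a_ja_k}{(j+k)^{1+\theta}} .
\]
By the de Bruijn--Erd\H{o}s form of Fekete's lemma~\cite{dBE}, $k^{-1}\log a_k$ converges. Thus $\Lambda(\theta)$ exists, and $e^{-\Lambda(\theta)}$ is the radius of convergence of $R_\theta$. Monotonicity is clear.

If the root has $m_T$ branches isomorphic to $T$, the tree has $\prod_Tm_T!\,\aut(T)^{m_T}$ automorphisms. With $E_\theta(x)=\sum_{m\ge0}x^m/(m!)^\theta$, this gives
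\begin{equation}\label{eq:R}
R_\theta e^{-R_\theta}=ze^{Q_\theta(z)},
\qquad
Q_\theta(z)=\sum_{T\text{ rooted}}\bigl(\log E_\theta(x_T)-x_T\bigr).
\end{equation}
For $|x|<1/2$ we have $|E_\theta(x)-1|<1$, so the logarithm is analytic there. Each summand is $O(|z|^{2v(T)})$, locally uniformly in $|z|<1/2$, and there are at most $4^k$ rooted trees with $k$ vertices. Hence $Q_\theta(z)$ is analytic in $|z|<1/2$ and smooth in $\theta>0$. Note that $Q_1\equiv0$.

For $\theta\le1$ we have $E_\theta'\ge E_\theta$ on $[0,1/2)$, so $Q_\theta$ is non-negative and non-decreasing there. For $\theta$ slightly above $1$, both $Q_\theta$ and its derivative are uniformly small on $[0,0.45]$. In either case, $\log z+Q_\theta(z)$ has positive derivative on $(0,0.45]$ and takes the value $-1$ at a unique interior point $z_\theta$. By the implicit function theorem, $z_\theta$ is differentiable in $\theta$.

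We claim that $z_\theta$ is the radius of convergence. Since $ue^{-u}\le1/e$ for real $u$, equation~\eqref{eq:R} shows that the radius is at most $z_\theta$. Suppose it were smaller. On the positive axis below the radius, $R_\theta(z)$ would be the inverse of $u\mapsto ue^{-u}$ on $[0,1)$, evaluated at $ze^{Q_\theta(z)}$. This expression is analytic at every point of $[0,z_\theta)$, contradicting Pringsheim's theorem.

Therefore $\Lambda(\theta)=-\log z_\theta=1+Q_\theta(z_\theta)$ is differentiable, and $\Lambda(1)=1$. Since $Q_1\equiv0$ and $\log E_1(x)\equiv x$, only the explicit dependence of $E_\theta$ on $\theta$ contributes to the derivative at $1$. With $x_T=e^{-v(T)}/\aut(T)$,
\[
\Lambda'(1)=-\sum_{T\text{ rooted}}e^{-x_T}\sum_m\frac{x_T^m}{m!}\log m!=-\mu .
\]

Finally, put $b=-\Lambda'(\theta)$. For small $u>0$, the trees with $\log\aut(T)>(b+\delta)k$ contribute to $Z_k(\theta)$ at most
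\[
e^{-u(b+\delta)k}Z_k(\theta-u).
\]
The exponential growth rate of this bound is $\Lambda(\theta)-u\delta+o(u)<\Lambda(\theta)$. The lower tail is handled in the same way with $Z_k(\theta+u)$.
\end{proof}

The numerical values of $\mu$ and $c_0$ quoted in the introduction come from truncating~\eqref{eq:h} and~\eqref{eq:R}. They play no part in the proofs.

\section{The shattering number of a critical graph}\label{app:shatter}

\subsection{A single random tree}

The argument of Lemma~\ref{lem:crude}, with leaves counted in place of vertices, gives
\begin{equation}\label{eq:binary}
s(B_r,m)\le3r/m\qquad(m\ge1).
\end{equation}
This proves the bound $\chi(x)\le3x$. The bound $\chi(x)\ge\lceil x\rceil-1$ holds because at least $\lceil x\rceil$ components are needed. Let $T_k$ be a uniform labelled tree with $k$ vertices.

\begin{lemma}[Scaling limit]\label{lem:scaling}
Let $x>0$ be a continuity point of $\chi$. If $k\to\infty$ and $k/m\to x$, then
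\[
g(k,m):=\Ee\min\{\sh_m(T_k),\,5k/m\}\longrightarrow\chi(x).
\]
\end{lemma}

\begin{proof}
Put $y=1/x$ and $K=\lceil4x\rceil$, and fix $0<\delta<y/8$. Sample $r$ vertices of $T_k$ independently and uniformly. For fixed $r$, take the subtree that they span and suppress its unsampled vertices of degree two. By Aldous's theorem~\cite{Aldous}, this tree converges in law to $B_r$ as $k\to\infty$, with the sample as its leaves. We may therefore couple it to equal $B_r$ with probability $1-o(1)$.

In any tree, a component left after deleting at most $K$ edges is an intersection of at most $K$ sides of edges. These sides have at most $4r$ traces on any $r$ vertices, so the components have at most $(4r+1)^K$ traces. Apply the Vapnik--Chervonenkis inequality~\cite[Theorem~12.5]{DGL}. Except with probability
\[
\eps_r=8(4r+1)^Ke^{-r\delta^2/32},
\]
every such component contains a proportion of the sample within $\delta$ of its proportion of all vertices.

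Suppose that both events occur and that $|m/k-y|\le\delta$. By~\eqref{eq:binary}, an optimal cut of $B_r$ at threshold $(y-2\delta)r$ has at most $4x$ edges. The corresponding edges shatter $T_k$ into parts of size at most $m$. An optimal shattering of $T_k$ therefore also has at most $K$ edges, and it leaves at most $(y+2\delta)r$ sample points in each part. Thus
\[
s(B_r,(y+2\delta)r)\le\sh_m(T_k)\le s(B_r,(y-2\delta)r)\le4x .
\]
Take expectations, noting that the outer terms and $5k/m$ are bounded. Let $k\to\infty$ and then $r\to\infty$. Since $\eps_r\to0$, every limit point of $g(k,m)$ lies between $\chi(1/(y+2\delta))$ and $\chi(1/(y-2\delta))$. Now let $\delta\downarrow0$.
\end{proof}

\subsection{Summing over the components}

\begin{proof}[Proof of Proposition~\ref{prop:shatter}]
Put $m=y\log n$. In a tree component, call a branch at a vertex \emph{heavy} if it has more than $m/(4\omega)$ vertices. Call the vertex \emph{crowded} if it has degree greater than $\omega$ or at least four heavy branches. Let $X$ be the sum of the degrees of the crowded vertices.

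We first bound $\Ee X$. Four heavy branches at a vertex give four edges and four large connected subgraphs, all edge-disjoint. By the van den Berg--Kesten inequality~\cite{BK} and (F3), this has probability $O((\omega/m)^2)$. Together with (F1),
\[
\Ee X=O(n\omega^3/\log^2n)+o(n/\log^{10}n)=o(N).
\]

Delete all edges at crowded vertices. No vertex of the remaining forest is crowded, and further deletions preserve this. In a rooted component with more than $m$ vertices, take a lowest vertex with more than $m$ descendants. Its branches that are not heavy contain at most $m/4$ vertices in total, and it has at most three heavy ones. So some child has between $m/5$ and $m$ descendants. Cut off that subtree and repeat. Within a tree component $T$ of $G$, this procedure makes at most $5v(T)/m$ cuts.

Let $\Sigma$ be the sum of $\min\{\sh_m(T),5v(T)/m\}$ over the tree components $T$ of $G$. We have shown that $\sh_m(G)-\Sigma$ is non-negative, and at most $X$ plus the number of edges in components with a cycle. By (F3),
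\[
\Ee\sh_m(G)=\Ee\Sigma+o(N).
\]

Given its size $k$, a tree component is distributed as $T_k$. Fix $A>y$. For $m<k\le A\log n$, equation~\eqref{eq:NT} and Stirling's formula show that the expected number of tree components of size $k$ is
\[
(1+o(1))\frac n{\sqrt{2\pi}}\,k^{-5/2}\exp\Bigl(-\frac{\lambda^2k}{2\log n}\Bigr).
\]
The monotone function $\chi$ has countably many discontinuities. By Lemma~\ref{lem:scaling} and bounded convergence, these sizes contribute to $\Ee\Sigma$
\[
\frac{N}{\sqrt{2\pi}}\int_y^A\chi(u/y)\,u^{-5/2}e^{-\lambda^2u/2}\,\mathrm du+o(N).
\]
Components with at most $m$ vertices contribute nothing. By (F3), those with more than $A\log n$ vertices contribute at most
\[
\frac5m\cdot O\Bigl(\frac n{\sqrt{A\log n}}\Bigr)=O\Bigl(\frac N{\sqrt A}\Bigr).
\]
Letting $A\to\infty$ and substituting $u=xy$ gives $\Ee\sh_m(G)=(\phi(y)+o(1))N$. Finally, adding an edge changes $\sh_m$ by at most one, so (F2) yields convergence in probability.
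\end{proof}

\end{document}
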